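# The Complexity of Precise Flow-Insensitive Analysis of Scalar Pointers

Claude

*Autonomous unpublished manuscript*

## Abstract

Flow-insensitive pointer analysis treats a program as a set of assignments that may be executed in any order and any number of times. The standard algorithms over-approximate the pointers that can arise in this way. The exact problem has been known to be NP-hard since 1997, already for scalar variables, where each location holds one pointer and has no fields. It has remained open whether the problem is decidable when memory can be allocated, and whether it becomes tractable when there is no allocation and the number of dereferences per statement is bounded.

We answer both questions in the negative, the second assuming P ≠ PSPACE. With allocation the problem is undecidable, and without allocation it is PSPACE-complete. Both results hold for scalar variables and a constant number of dereferences. In fact, the statements that dereference a pointer can be fixed once and for all.

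## 1 Introduction

Points-to analysis determines which locations a pointer may refer to, and most other analyses of imperative programs depend on it (Hind 2001). Its most widely used forms are *flow-insensitive*. They discard the control flow and keep only the set of pointer assignments (Andersen 1994; Steensgaard 1996).

Informally, the resulting problem asks whether some sequence of these assignments makes a variable $p$ point to a variable $q$. Andersen's and Steensgaard's algorithms do not answer this question exactly, because they may combine pointers that never exist at the same time. The exact version is known as *precise flow-insensitive analysis*, and we call it Points-To. It is the benchmark against which the precision of Andersen's analysis has been measured (Blackshear et al. 2011).

The flow-sensitive counterpart of the problem is well understood. It is PSPACE-complete without allocation (see Muth and Debray 2000). With allocation, Landi (1992) and Ramalingam (1994) proved it undecidable for programs with structures, and Chakaravarthy (2003) extended this to scalar variables.

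Much less is known about Points-To. Horwitz (1997) proved it NP-hard for scalar variables without allocation, using a statement whose number of dereferences grows with the input. Chakaravarthy (2003) gave a polynomial-time algorithm for the case where, in addition, variables have well-defined non-recursive types. These works leave open the exact complexity of the problem, its complexity for a bounded number of dereferences, and its decidability in the presence of allocation (see also Blackshear et al. 2011).

**Contribution.** We settle all three questions. Call the largest number of dereferences on one side of a statement the *depth* of a program. Our first result concerns allocation.

**Theorem 1.** *There is a constant $k$ such that Points-To is undecidable, and complete for the recursively enumerable sets, on scalar programs of depth at most $k$. This holds even if all statements not of the form $x:=\&y$ are fixed.*

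The obstacle is that scalar statements cannot be aimed. A statement that writes through a pointer is also available when that pointer holds an unintended value, and there are no field names to make it fail. We overcome this with a gadget consisting of a single path of cells. The number of dereferences in a statement selects both a condition and a target on this path. A statement executed at the wrong moment damages the path, but the damage can only close a harmless cycle.

The gadget gives us a finite control, which can check afterwards that a pointer has been left untouched. This suffices to count along linked lists. By adding a chain of copy statements that serves as a queue, we obtain our second result.

**Theorem 2.** *There is a constant $k$ such that Points-To without allocation is PSPACE-complete on scalar programs of depth at most $k$. This holds even if all statements not of the form $x:=\&y$ or $x:=y$ are fixed.*

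Table 1 places the two results in context. Both carry over to may-alias queries, by adding a variable whose only statement makes it point to $q$. The constant $k$ is large, and we have not tried to optimize it.

| | Flow-sensitive | Flow-insensitive | Flow-insensitive, constant depth |
|---|---|---|---|
| No allocation | PSPACE-c | **PSPACE-c** (previously NP-hard) | **PSPACE-c** |
| Allocation | undecidable | **undecidable** | **undecidable** |

*Table 1: Precise points-to analysis of scalar programs. New results are in bold.*

## 2 Preliminaries

**Pointer Programs.** A *location* is a variable or an allocated *heap cell*. A *memory* $\mu$ maps each location to a location or to null. A *program* is a finite set of statements of the following forms, where $i,j\ge 0$:

$$\ast^i x:=\&y,\qquad \ast^i x:=\ast^j y,\qquad \ast^i x:=\mathrm{malloc}().$$

Each of these writes to the location $\mu^i(x)$. The value written is, respectively, $y$, $\mu^{j+1}(y)$, or a new heap cell containing null. A statement that would dereference null cannot be executed. Treating it as having no effect gives the same reachable memories.

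A *run* is a finite sequence of statements of the program, executed from the memory in which all variables are null. *Time* $t$ refers to the memory after $t$ statements.

> **Points-To**
>
> *Input:* A program $P$ and two variables $p$ and $q$.
>
> *Task:* Decide whether some run of $P$ ends with $\mu(p)=q$.

The yes-instances are recursively enumerable. Without allocation a memory has polynomial size, so the problem is in PSPACE (Savitch 1970).

**Counter Machines.** A counter machine is a nondeterministic finite control with finitely many counters over $\mathbb N$. It can increment a counter, decrement a positive counter, and test a counter for zero. There is a fixed machine $U$ such that the set of inputs $N\in\mathbb N$ on which $U$ halts is complete for the recursively enumerable sets (Minsky 1967).

**Tilings.** Corridor tiling asks whether given Wang tiles can tile a rectangle of a given unary width $n$ and some height, with prescribed bottom and top boundaries. It is PSPACE-complete (Chlebus 1986; van Emde Boas 1997). We use the following reformulation.

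> **Recurrence**
>
> *Input:* Numbers $2\le n\le N$ in unary and a relation $R\subseteq\{0,\dots,N\}^3$.
>
> *Task:* Decide whether there is a sequence $a_1,\dots,a_T$ with $a_T=N$ and $(a_{i-n},a_{i-1},a_i)\in R$ for all $i$, where $a_i=0$ for $i\le 0$.

To see that Recurrence is PSPACE-hard, list a tiling row by row. A symbol other than $0$ and $N$ records a tile, its column, and whether the current row matches the top boundary so far. The relation checks a symbol against its predecessor and against the symbol below it, where $0$ stands for the bottom boundary. It permits $N$ after a complete row that matches the top boundary.

## 3 The Line Gadget and Finite Control

We first build conditional assignments. Using the number of dereferences to measure a path goes back to Horwitz (1997). Here the same statements also write to the path, so we must keep track of the damage they cause.

**The Gadget.** The gadget has four kinds of variables, which we call *control locations*:

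- *flags* $w_1,\dots,w_m$;
- *line cells* $z_0,\dots,z_{12m-1}$, where we write $\mathsf{off}=z_1$ and $\mathsf{on}=z_3$;
- *sensors*;
- *relays*, each associated with one sensor.

The *position* of $w_i$ is $d_i=6(m+i)$. The gadget always contains the statements

$$z_j:=\&z_{j+1},\qquad z_{d_i-1}:=\&w_i,\qquad b:=\&z_0,\qquad r:=\&b_r$$

for all $j<12m-1$, all $i$, all sensors $b$, and all relays $r$, where $b_r$ is the sensor of $r$.

A *source* is a flag or one of the expressions $\&\mathsf{on}$ and $\&\mathsf{off}$. The gadget may contain any statements $w:=\sigma$ and $r:=w$, where $w$ is a flag, $\sigma$ a source and $r$ a relay.

A *test* is a condition $x\to z_a$, meaning $\mu(x)=z_a$. Here $x$ is a flag and $a\in\{1,3\}$, or $x$ is a sensor and $a\in\{0,2\}$, or $x$ is a relay and $a=3$. The gadget may also contain any *rules*

$$\text{“if }x\to z_a\text{ then }w_i:=\sigma\text{”},\quad\text{which stands for the statement}\quad \ast^{\,d_i-a+1}x:=\sigma .$$

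Colour the sensors and the line cells of odd index black, and all other control locations white. A program containing the gadget is a *host* if it meets two conditions.

- **(H1)** The colouring extends to all locations so that every statement preserves the property that pointers join locations of different colours.
- **(H2)** Outside the gadget, the only statements that ever write to a control location are *probes* $\ast u:=\&z_2$, where $u$ is a white variable.

A probe writes only to black locations, so it never changes a flag or a relay.

**Lemma 3.** *In a run of a host, a rule "if $x\to z_a$ then $w_i:=\sigma$" writes either to a line cell or to $w_i$, and it writes to $w_i$ only if its test holds. Conversely, if the test holds, the rule can be made to write to $w_i$ after changing only line cells.*

*Proof.* We begin by restricting the possible damage.

**Claim 1.** *At all times, the non-null contents of control locations are as follows.*

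- *A flag contains $z_1$ or $z_3$.*
- *A sensor contains $z_0$ or $z_2$.*
- *A relay contains $z_1$, $z_3$ or its sensor.*
- *The cell $z_j$ contains $z_{j+1}$, a flag of position $j+1$, or some $z_c$ with $c\in\{1,2,3\}$ and $c<j$.*

*Proof of the Claim.* We use induction along the run. Only rules and probes need an argument.

A walk along pointers from a control location visits, from its third step on, only flags and cells $z_j$ with $j\ge1$. A rule takes at least ten steps, and since $d_i$ is even it ends at a white location. It therefore writes $z_1$, $z_3$ or null to a flag or to some $z_j$ with even $j\ge2$. This is allowed.

A probe that writes to a control location puts $z_2$ into a sensor or into some $z_j$ with odd $j$. This is allowed as well. ■

Now consider the walk from $x$, and suppose that $\mu(x)=z_{a'}$, so that $0\le a'\le3$. The walk follows the line up to the first cell $z_j$ that does not point to $z_{j+1}$.

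If $z_j$ contains null, the walk stops. If $z_j$ points backwards, the walk never reaches a flag. Indeed, $z_{a'},\dots,z_{j-1}$ point to their successors, and each cell before $z_{a'}$ contains null, its successor or an earlier cell.

Otherwise $z_j$ points to a flag $w_l$, which the walk reaches after exactly $d_l-a'+1$ steps. The same count applies when $x$ is a relay pointing to its sensor, if we take $a'=-1$ when the sensor contains $z_0$ and $a'=1$ when it contains $z_2$.

By Claim 1, each arrival at a flag takes at least $d_1-2$ steps. A second arrival thus takes at least $12m+8$ steps in total, while a rule takes at most $12m+1$. Hence the rule writes to a flag only if $d_l-a'=d_i-a$. Positions are multiples of $6$ and $|a-a'|\le4$, so $l=i$ and $a'=a$. A relay is tested only with $a=3$, which excludes the case where it points to its sensor. So the test holds.

For the converse, execute $z_j:=\&z_{j+1}$ for all $j<d_i-1$, then $z_{d_i-1}:=\&w_i$, and then the rule. □

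**Finite Control.** A *control graph* is a directed graph without loops, with a start node that has no incoming edges and a final node. Each node may carry a test on a sensor or relay. We make runs follow such a graph by adapting the announce-and-scan pattern of mutual exclusion protocols (Dijkstra 1965).

Suppose the graph has $g$ nodes. Each node $v$ receives a *ladder* of flags $v^1,\dots,v^\ell$, where $\ell=2g+1$. A flag is *raised* if it contains $\mathsf{on}$. The node $v$ is *active* if $v^\ell$ is raised. We add the following statements:

- $v^1:=\&\mathsf{on}$ and $v^\ell:=\&\mathsf{off}$;
- "if $v^{j+1}\to\mathsf{off}$ then $v^j:=\&\mathsf{off}$" for each $j<\ell$;
- "if $C_j$ then $v^j:=v^{j-1}$" for each $j\ge2$.

For $j=2$ there is one rule for each predecessor $u$ of $v$, with $C_2$ being $u^\ell\to\mathsf{on}$. The next $g-1$ conditions form a *scan*: they are the tests $u^1\to\mathsf{off}$ for all $u\ne v$. The following $g-1$ conditions repeat the scan. Finally, $C_\ell$ is the test carried by $v$. We use the plain copy $v^j:=v^{j-1}$ for $j=2$ at the start node, and for $j=\ell$ at a node without a test.

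**Lemma 4.** *Suppose a run of a host makes the final node active. Then there are a walk $v_0,\dots,v_s$ from the start node to the final node and times $\tau_0<\dots<\tau_s$ such that*

1. *the test of $v_i$ holds at time $\tau_i$, and*
2. *no node other than $v_i$ and $v_{i+1}$ is active at any time in $[\tau_i,\tau_{i+1}]$.*

*Conversely, the nodes of any walk from the start node can be activated in order by changing only flags and line cells, provided that each test holds when its node is entered.*

*Proof.* By Lemma 3, a flag $v^j$ can be raised only while $v^{j-1}$ is raised, and lowered only while $v^{j+1}$ is not. So the raised flags of a ladder always form a prefix. Consequently, if $v$ is active at time $t$, its flags were last raised in the order $v^1,\dots,v^\ell$. Each was raised while its condition held and stayed raised until $t$.

Start with the final node. Given a node $v$ that is active at time $t$, let $\tau_v\le t$ be the last time at which $v^\ell$ was raised. If $v$ is not the start node, let $\beta$ be the last time at which $v^2$ was raised. Some predecessor $u$ is active at time $\beta$, and we continue with $u$ and $\beta$. Times decrease strictly, so we end at the start node. This gives a walk satisfying (1).

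For (2), take consecutive nodes $u,v$ as above. Let $\alpha$ be the last time before $\beta$ at which $u^1$ was raised. Then $u^1$ is raised throughout $[\alpha,\beta]$, and $v^1$ is raised throughout $[\beta,\tau_v]$.

Suppose a third node $f$ is active at a time $t\in[\tau_u,\tau_v]$. A scan of $u$ saw $f^1$ lowered between $\alpha$ and $\tau_u$, so $f^1$ was last raised after $\alpha$. The first scan of $f$ then saw $u^1$ lowered, which must have happened after $\beta$. Its second scan saw $v^1$ lowered later still, and no later than $t\le\tau_v$. This is a contradiction.

For the converse, first set every ladder to $\mathsf{off}$ from the top down and raise the ladder of the start node. To pass from $u$ to $v$, raise $v^1$ and $v^2$, lower the ladder of $u$, and raise the rest of the ladder of $v$. □

## 4 Counting with Sealed Pointers

As is usual for list programs, we represent a number by a distance to the end of a list (see Bouajjani et al. 2006). The finite control cannot stop a statement from moving a pointer along a list. It can, however, refuse to continue when such a move has happened at the wrong time.

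**Register Programs.** A *register program* $\Pi$ is a finite nondeterministic flowchart with two kinds of instructions:

$$x\leftarrow y-1\qquad\text{and}\qquad \mathrm{zero}(x).$$

Here $x$ is a register, and $y$ is a register or a *port*. A port may return a different value each time it is read. One register is called $\mathit{out}$.

In a *computation*, values are rational numbers or $\bot$, with $\bot-1=\bot$. The instruction $\mathrm{zero}(x)$ can be passed only if $x=0$.

**The Construction.** We translate $\Pi$ into a program $P_\Pi$. It has a white variable for each register and port, and one for an extra register $\mathit{tmp}$. It has two distinguished sensors $\mathsf{base}$ and $\mathsf{mark}$.

For each register $x$, and each register or port $y\ne x$, we add white variables $u_x$ and $u_{xy}$ and the statements

$$x:=\&\mathsf{mark},\qquad u_x:=x,\qquad u_{xy}:=y,\qquad x:=\ast\ast u_{xy}.$$

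The variables $u_x$ and $u_{xy}$ are called *buffers*. There is one more buffer $h$, which we need in Section 5. Every buffer $u$ has its own sensor $b_u$, called its *seal*, and a relay $r_u$ associated with $b_u$. We add the statements

$$u:=r_u,\qquad \ast u:=\&z_2 .$$

The control graph is assembled from the following paths.

- $\mathrm{sense}(b)$ is a node testing $b\to z_0$, followed by a node testing $b\to z_2$.
- $\mathrm{seal}(u)$ consists of two nodes without tests. For the first node $v$ we add the statement $r_u:=v^\ell$.
- $\mathrm{unseal}(u)$ is $\mathrm{sense}(b_u)$, followed by a node testing $r_u\to\mathsf{on}$.
- $\mathrm{check}(x,b)$ is $\mathrm{unseal}(u_x)$, $\mathrm{sense}(b)$, $\mathrm{seal}(u_x)$.
- $\mathrm{move}(x,y)$ is $\mathrm{check}(x,\mathsf{mark})$, $\mathrm{unseal}(u_{xy})$, $\mathrm{seal}(u_{xy})$.

In $\Pi$ we replace $\mathrm{zero}(x)$ by $\mathrm{check}(x,\mathsf{base})$. We replace $x\leftarrow y-1$ by $\mathrm{move}(\mathit{tmp},y)$ followed by $\mathrm{move}(x,\mathit{tmp})$. We prepend a path that seals all buffers and append one that unseals them.

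The query asks whether the top flag of the final node can point to $\mathsf{on}$. A run achieving this is *successful*.

**Environments.** We combine $P_\Pi$ with a static list and an environment. The list consists of $s_0=\mathsf{base}$ and variables $s_1,\dots,s_L$, with the statements $s_j:=\&s_{j-1}$. The location $s_j$ is black exactly when $j$ is even. The variables $s_1,\dots,s_L$ and all heap cells are called *list cells*.

An *environment* is a set of statements over the ports and further variables of its own, subject to three conditions.

- **(E1)** It respects the colouring as in (H1).
- **(E2)** It writes only to ports, its own variables, heap cells and $h$.
- **(E3)** It takes only the addresses $\&s_j$ with $j\ge1$. Apart from ports, it mentions variables of $P_\Pi$ only through the left-hand side $h$ and the right-hand sides $\ast h$ and $\mathit{out}$.

The combined program is a host, and only control locations and list cells are ever pointed to. For a successful run, we fix the walk given by Lemma 4 and identify its nodes with their times.

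**Lemma 5.** *From the last node of an occurrence of $\mathrm{seal}(u)$ to the first node of the next $\mathrm{unseal}(u)$, the buffer $u$ contains its seal without interruption.*

*Proof.* Nothing points to $r_u$ or $u$. The content of $r_u$ is copied only to $u$, and $u$ occurs on right-hand sides only under a dereference. So $r_u$ and $u$ are the only locations that can contain $b_u$, and $u$ can obtain it only from $r_u$.

Only a probe can write $z_2$ to a sensor. Hence $u$ contains $b_u$ at some time $t$ between the two nodes of $\mathrm{sense}(b_u)$.

Let $I$ be the interval from the last node of $\mathrm{seal}(u)$ to the last node of $\mathrm{unseal}(u)$. By Lemma 4(2), no first node of a path $\mathrm{seal}(u)$ is active during $I$. So $r_u$ cannot receive $\mathsf{on}$ during $I$. It contains $\mathsf{on}$ at the end of $I$, and therefore throughout $I$. Thus $u$ cannot receive $b_u$ during $I$, and it must have contained $b_u$ from the beginning of $I$ until $t$. □

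Probes may overwrite list cells, so lists can be destroyed. The next definition expresses that they cannot be given a different length.

**Definition 6.** A *height function* for a time interval is a map $\mathrm{ht}$ from locations and null to $\mathbb N\cup\{\bot\}$ with two properties.

1. It maps $\mathsf{base}$ to $0$, and null and all other control locations to $\bot$.
2. Whenever, during the interval, a list cell points to a location of height $j\in\mathbb N$, that cell has height $j+1$.

The *actual value* of a register or port $x$ is $\mathrm{ht}(\mu(x))/4$, where $\bot/4=\bot$.

**Lemma 7.** *A successful run determines a path through $\Pi$ from start to end, with successive time intervals for its instructions, throughout which $h$ contains its seal. Any part of this path that has a height function is a computation with the following properties.*

1. *Reading a port returns $\bot$ or an actual value that the port has during that instruction.*
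2. *The actual value of each register of $\Pi$ is always $\bot$ or its value in the computation. Here an assignment takes effect at one moment within its interval.*

*Conversely, consider a computation from start to end in which all values are natural numbers and registers are assigned before use. Suppose that, without altering the lists in use, the environment can make each port point $4v$ steps before $\mathsf{base}$ when it is to return $v$. Then there is a successful run.*

*Proof.* The walk in the control graph traces a path through $\Pi$. By Lemma 5, during this path a buffer $u$ contains its seal except from the start of an $\mathrm{unseal}(u)$ to the end of the next $\mathrm{seal}(u)$. At such times we call it *open*. At most one buffer is open at a time, and $h$ is never open.

**Claim 2.** *For $b\in\{\mathsf{base},\mathsf{mark}\}$, the register $x$ points to $b$ at some time during $\mathrm{check}(x,b)$.*

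*Proof of the Claim.* During $\mathrm{sense}(b)$, a probe writes to $b$, so some buffer points to $b$. This must be the open buffer $u_x$. It contained its seal when the check began, and it cannot obtain $b$ from its relay. So it copied $b$ from $x$ during the check. ■

A register $x$ changes only through $x:=\&\mathsf{mark}$ or $x:=\ast\ast u_{xy}$. The first gives it the value $\bot$. So does the second when $u_{xy}$ points to a control location, since by Claim 1 no control location points to $\mathsf{base}$ or to a list cell.

Thus $x$ receives a value other than $\bot$ only while $u_{xy}$ is open and contains a pointer copied from $y$ since it was opened. By Definition 6, the new value is smaller by $1/2$ than the value $y$ had at that time. By Claim 2, the old value of $x$ is erased before $u_{xy}$ opens.

Apply this to the two moves of $x\leftarrow y-1$. After the first move, $\mathit{tmp}$ has value $\bot$ or $v-1/2$, where $v$ is an actual value of $y$ during that move. In the second move, $x$ is erased and afterwards has value $\bot$ or $v-1$. We let the assignment take effect at the moment of erasure. If $y$ is a port, we let it return $v$, or $\bot$ when $\mathit{tmp}$ has value $\bot$ after the first move.

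Start the computation with the actual values of the registers. Properties (1) and (2) then follow by induction. By Claim 2, $x$ has actual value $0$ at some time during $\mathrm{zero}(x)$, so the computation passes this test.

For the converse, build the static list and follow the control graph as in Lemma 4.

- At the first node $v$ of $\mathrm{seal}(u)$, execute $r_u:=\&b_u$, then $u:=r_u$, then $r_u:=v^\ell$.
- For $\mathrm{sense}(b)$, execute $b:=\&z_0$ before the first node and the appropriate probe before the second.
- In $\mathrm{check}(x,b)$, execute $u_x:=x$ after unsealing, preceded by $x:=\&\mathsf{mark}$ if $b=\mathsf{mark}$.
- In $\mathrm{move}(x,y)$, execute $u_{xy}:=y$ and $x:=\ast\ast u_{xy}$ after unsealing $u_{xy}$.

All tests hold, and no list is altered. □

**From Registers to Counters.** We allow counter machines two further operations. The operation $\mathrm{read}(c,y)$ requires port $y$ to return a positive integer $v$ and sets $c$ to $v-1$. The operation $\mathrm{write}(c)$ sets $\mathit{out}$ to $c-1$, and we use it only for positive $c$.

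To translate such a machine, we use one register per counter, registers $B$ and $e$, and a port $\mathit{top}$. Let $\mathrm{drain}(x;y)$ repeat the pair $x\leftarrow x-1$, $y\leftarrow y-1$ any number of times and then execute $\mathrm{zero}(x)$. It can be completed exactly when $x\in\mathbb N$, and it subtracts $x$ from $y$. We write $\mathrm{drain}(x)$ when $y$ is omitted.

The translation executes $B\leftarrow\mathit{top}-1$, clears all counters, and then follows the machine using the table below.

| Operation | Register instructions |
|---|---|
| clear $c$ | $c\leftarrow B-1$; $\mathrm{drain}(c)$ |
| test $c=0$ | $\mathrm{zero}(c)$ |
| test $c>0$ | $e\leftarrow c-1$; $\mathrm{drain}(e)$ |
| decrement $c$ | test $c>0$; $c\leftarrow c-1$ |
| increment $c$ | $e\leftarrow B-1$; $e\leftarrow e-1$; $\mathrm{drain}(c;e)$; $c\leftarrow B-1$; $\mathrm{drain}(e;c)$ |
| $\mathrm{read}(c,y)$ | $c\leftarrow y-1$; test either $c=0$ or $c>0$ |
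| $\mathrm{write}(c)$ | $\mathit{out}\leftarrow c-1$ |

The increment leaves $c$ with the value $(B-1)-(B-2-c)=c+1$. The other rows are immediate, so we have the following.

**Lemma 8.** *Every computation of the translation from start to end describes an accepting run of the counter machine. Conversely, an accepting run with counters at most $C$ yields such a computation over the natural numbers whenever $\mathit{top}$ returns an integer of at least $C+2$.*

## 5 Undecidability with Allocation

It remains to supply arbitrarily long lists. The statements that build them stay available during the simulation, and could then change the length of a list in use. We route the building process through $h$, so that this can happen at most once.

**Theorem 1.** *There is a constant $k$ such that Points-To is undecidable, and complete for the recursively enumerable sets, on scalar programs of depth at most $k$. This holds even if all statements not of the form $x:=\&y$ are fixed.*

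*Proof.* Let the machine $U$ read its input from a port $\mathit{in}$ and accept when it halts. Let $\Pi$ consist of two consecutive copies of its translation, which we call *rounds*. The program $P_\Pi$ is fixed.

Given $N$, take a static list of length $L=4(N+1)$ and the following environment:

$$\mathit{in}:=\&s_L,\qquad h:=\&s_2,\qquad h:=\mathit{top},$$

$$\mathit{new}:=\mathrm{malloc}(),\qquad \ast\mathit{new}:=\mathrm{malloc}(),\qquad \ast\ast\mathit{new}:=\ast h,$$

$$\mathit{top}:=\mathrm{malloc}(),\qquad \ast\mathit{top}:=\mathit{new}.$$

Colour the variable $\mathit{new}$ black, the cells allocated by $\mathit{new}:=\mathrm{malloc}()$ white, and all other heap cells black. Then (E1) holds, and (E3) holds by inspection.

We verify (E2) by induction along a run, so that Lemma 3 applies to the preceding steps. The variables $\mathit{new}$ and $\mathit{top}$ contain only null or heap cells. Rules do not write to heap cells, and probes do not write to white locations. Hence a white heap cell is written only by $\ast\mathit{new}:=\mathrm{malloc}()$. It follows that $\ast\ast\mathit{new}$, when defined, is a heap cell, and (E2) holds.

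Suppose that $U$ halts on $N$. Build the static list and execute $h:=\&s_2$. Then repeatedly execute the last five statements in the order listed, followed by $h:=\mathit{top}$. Each repetition moves $h$ two steps further from $\mathsf{base}$. So $\mathit{top}$ can be given any positive integer value before the simulation starts, and Lemmas 7 and 8 yield a successful run.

Conversely, consider a successful run. Let $t_0$ be the time at which the first round begins. By Lemma 7, $h$ contains its seal from $t_0$ to the end of the second round.

**Claim 3.** *One of the two rounds has a height function with $\mathrm{ht}(s_j)=j$ for all $j$.*

*Proof of the Claim.* Let $X$ and $Y$ be the contents of $\mathit{top}$ and $\mathit{new}$ at time $t_0$. Define a function $\mathrm{next}$ on list cells as follows.

- It maps $s_j$ to $s_{j-1}$.
- It maps a heap cell existing at time $t_0$ to its content at that time.
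- It maps a cell allocated later by $\mathit{top}:=\mathrm{malloc}()$ to $Y$.
- It maps every other later cell to null.

Let the height of a location be the number of applications of $\mathrm{next}$ that lead from it to $\mathsf{base}$, or $\bot$ if there is no such number. This is a height function as long as each list cell $c$ contains $\mathrm{next}(c)$ or something of height $\bot$. That condition holds at time $t_0$, and we check the statements that write to list cells.

The statements $s_j:=\&s_{j-1}$ agree with $\mathrm{next}$. Probes write $z_2$, and $\ast\mathit{new}:=\mathrm{malloc}()$ writes a cell of height $\bot$. Since $h$ contains its seal, $\ast\ast\mathit{new}:=\ast h$ writes $z_0$, $z_2$ or null. Finally, $\ast\mathit{top}:=\mathit{new}$ writes $Y$ or a cell of height $\bot$. Its target is either $X$ or a cell that $\mathrm{next}$ maps to $Y$.

So the condition holds until the first time that $\ast\mathit{top}:=\mathit{new}$ writes to $X$, if there is such a time. From then on it holds for the function obtained by redefining $\mathrm{next}(X)=Y$. At least one round lies entirely on one side of this write. ■

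In that round, $\mathit{in}$ can only return $N+1$ or $\bot$. By Lemmas 7 and 8, the round describes a halting run of $U$ on $N$.

Only the static list and the statement for $\mathit{in}$ depend on $N$, and these have the form $x:=\&y$. In particular, the depth is constant. □

## 6 Restricting the Memory

Without allocation, our registers hold only logarithmically many bits. Adding more registers would enlarge the control graph, and hence the depth. We instead store data in a chain of copy statements. Such a chain may lose or duplicate items, but it cannot reorder them. We can therefore make it reliable with cyclic sequence numbers, as in sliding-window protocols (Stenning 1976).

**Theorem 2.** *There is a constant $k$ such that Points-To without allocation is PSPACE-complete on scalar programs of depth at most $k$. This holds even if all statements not of the form $x:=\&y$ or $x:=y$ are fixed.*

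*Proof.* Membership was noted in Section 2. For hardness, let $(n,N,R)$ be an instance of Recurrence. We encode pairs and triples over $\{0,\dots,N\}$ as numbers in base $N+1$.

Say that a port $y$ *offers* $v$ if the environment contains $y:=\&s_{4(v+1)}$. One port offers $n$, a second offers $N$, and a third offers the codes of all triples in $R$. The port $\mathit{top}$ offers a sufficiently large number, polynomial in $N$. The static list is just long enough for these statements.

The rest of the environment is the *channel*

$$f_1:=\mathit{out},\qquad f_2:=f_1,\qquad\dots,\qquad f_n:=f_{n-1},$$

where all $f_j$ are white and $f_n$ is a port. Conditions (E1)–(E3) hold. Setting $\mathrm{ht}(s_j)=j$ gives a height function for every run.

The counter machine sends *items* numbered $0,1,2,\dots$. Item $i$ is a pair consisting of the *tag* $i\bmod(n+1)$ and a symbol. To *send* an item, the machine writes its code plus $2$, so that reading it from $f_n$ returns the code. To *receive* item $i$, the machine reads $f_n$ and blocks unless the tag is $i\bmod(n+1)$. After reading $n$ and $N$, it proceeds as follows.

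1. For $i=0,\dots,n$, send item $i$ with symbol $0$ and then receive it.
2. Send items $n+1,\dots,2n$ with symbol $0$, and set $b=0$.
3. Receive the next item, and let $a$ be its symbol. Read a triple of $R$ and check that it has the form $(a,b,c)$. If $c=N$, accept. Otherwise send the next item with symbol $c$, set $b=c$, and repeat this step.

The machine uses only elementary arithmetic on a constant number of values. It is therefore independent of the instance, and its counters stay polynomial in $N$. Let $\Pi$ be its translation.

Suppose the instance has a solution. At most $n$ items are ever sent but not yet received, so they can be kept in order in $f_1,\dots,f_n$ and shifted towards $f_n$ as needed. Lemmas 7 and 8 give a successful run.

Conversely, a successful run describes an accepting run of the machine. We have to show that the channel behaves correctly in it.

**Claim 4.** *For every $i\ge n$, the pointer read when receiving item $i$ was copied from $\mathit{out}$ while $\mathit{out}$ held item $i$.*

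*Proof of the Claim.* Stamp each pointer in the channel with the time at which it was copied from $\mathit{out}$, and stamp the initial nulls with $0$. By induction, the stamps are non-increasing from $f_1$ to $f_n$, and the stamp of each $f_j$ never decreases over time.

Let $t_1$ be the time at which the first write ends. By Lemma 7(2), a pointer with stamp greater than $t_1$ either has height $\bot$ or represents an item of this run. Later stamps correspond to the same or later items.

The channel holds at most $n$ pointers at time $t_1$, while Step 1 receives $n+1$ different values. One of these has a stamp greater than $t_1$, and hence so does everything read afterwards. The last value received in Step 1 is therefore one of the items $0,\dots,n$, and its tag identifies it as item $n$.

Now let $i>n$, and assume the claim for $i-1$. When item $i$ is received, the last item sent is $i+n-1$. As stamps do not decrease, the item read is one of $i-1,\dots,i+n-1$. These $n+1$ items have different tags, so it is item $i$. ■

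By Claim 4, the symbol $a$ in Step 3 is the symbol chosen $n$ iterations earlier, or $0$ in the first $n$ iterations. The symbols $c$ chosen in Step 3 thus solve the instance.

The reduction runs in polynomial time. The program $P_\Pi$ is fixed, and all other statements have the form $x:=\&y$ or $x:=y$. □

## 7 Concluding Remarks

For untyped scalar programs, discarding the control flow does not lower the worst-case complexity of exact pointer analysis. A fixed set of assignments can rebuild a finite control, after which the problem is as hard as its flow-sensitive counterpart. Our programs respect two mutually recursive pointer types, namely the two colours. Unless P = PSPACE, the polynomial-time algorithm of Chakaravarthy (2003) therefore does not extend to recursive types.

We have not determined the smallest depth for which Theorems 1 and 2 hold. The most interesting remaining case is Andersen's normal form, with statements $x:=\&y$, $x:=y$, $x:=\ast y$ and $\ast x:=y$. Our proofs do not cover it: splitting a rule into single dereferences introduces temporary variables that can retain outdated addresses, whereas Lemma 3 needs the whole walk to take place in one memory.
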